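\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}\def\bbR{\mathbb{R}}\def\bbC{\mathbb{C}}
\def\bbQ{\mathbb{Q}}\def\bbZ{\mathbb{Z}}\def\bbL{\mathbb{L}}
\def\BB{\mathbf{B}}\def\CC{\mathbf{C}}\def\DD{\mathbf{D}}
\def\GG{\mathbf{G}}\def\YY{\mathbf{Y}}
\def\FT{\mathbf{FT}}\def\Alg{\mathbf{Alg}}\def\Ch{\mathbf{Ch}}
\def\Emb{\mathbf{Emb}}\def\Disk{\mathbf{Disk}}\def\Man{\mathbf{Man}}
\def\Loc{\mathbf{Loc}}\def\Int{\mathbf{Int}}
\def\As{\mathsf{As}}\def\Pois{\mathsf{Pois}}\def\BD{\mathsf{BD}}
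\def\Lie{\mathsf{Lie}}\def\uLie{\mathsf{uLie}}\def\Ger{\mathsf{Ger}}
\def\E{\mathsf{E}}\def\Sq{\mathsf{Sq}}
\def\P{\mathcal{P}}\def\G{\mathcal{G}}\def\F{\mathcal{F}}
\def\H{\mathcal{H}}\def\R{\mathcal{R}}\def\M{\mathcal{M}}
\def\AAA{\mathfrak{A}}\def\QQQ{\mathfrak{Q}}\def\g{\mathfrak{g}}
\def\Conf{\mathrm{Conf}}\def\AO{\mathrm{AO}}\def\OS{\mathrm{OS}}
\def\Hom{\mathrm{Hom}}\def\Sym{\mathrm{Sym}}\def\hh{\mathrm{H}}
\def\cl{\mathrm{cl}}\def\tp{\mathrm{top}}\def\id{\mathrm{id}}\def\dd{\mathrm{d}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\holim{\operatorname{holim}}\def\hocolim{\operatorname{hocolim}}
\newcommand\ovr[1]{\overline{#1}}
\newcommand\und[1]{\underline{#1}}
\def\sk{\vspace{2mm}}

\title{Nonlinear quantization of algebraic field theories\\ with a topological direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
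\noindent We prove that every Poisson algebra valued field theory which is topological in one spatial direction has a functorial deformation quantization. The remaining directions may be described by any orthogonal category, Einstein causality is preserved strictly, and no linearity, smoothness or finiteness is assumed. The quantization functor is polynomial in $\hbar$ and extends the linear quantization functor of Bruinsma and Schenkel. At $\hbar=1$ it is an equivalence between the $\infty$-categories of such classical and quantum field theories. For topological theories on the category of all oriented $m$-manifolds, we show that a quantization functor exists if and only if $m$ is odd. We also show that none exists for locally covariant theories on Lorentzian manifolds.
\end{abstract}

\paragraph*{Keywords:} algebraic quantum field theory, deformation quantization, colored operads, formality, anomalies
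\paragraph*{MSC 2020:} 81Txx, 53D55, 18M60, 18N60

\tableofcontents

\section{Introduction and summary}
An algebraic field theory assigns algebras of observables to spacetimes in such a way that observables in independent regions commute. In the operadic approach of \cite{BSW}, the spacetimes and their independence relation form an orthogonal category $\ovr{\CC}$. Bruinsma and Schenkel \cite{BS} enlarged this framework so that it covers quantum theories (associative algebras), classical theories (Poisson algebras) and linear theories (unital Lie algebras). From the operad morphism $\uLie\to\As$ they obtained a quantization functor $\QQQ_{\mathsf{lin}}$ for linear theories. It respects quasi-isomorphisms, so it applies to linear gauge theories too. For classical theories no such morphism is available, and the usual tools do not help. A single Poisson algebra may have no deformation quantization \cite{Mathieu}. Kontsevich's theorem \cite{Kon03} concerns finite-dimensional manifolds and is not functorial, whereas a field theory is a diagram of infinite-dimensional algebras constrained by Einstein causality.
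\sk

The aim of this paper is to construct a quantization functor for nonlinear theories and to find its limits. We work with chain complex valued theories. Let $\ovr{\Int}$ be the poset of open intervals in $\bbR$, with disjointness as orthogonality relation. A theory on $\ovr{\Int}\times\ovr{\CC}$ is called topological along $\Int$ if it sends inclusions of intervals to quasi-isomorphisms. Our results are as follows.
\begin{enumerate}
\item[(1)] \emph{One topological direction suffices.} For every orthogonal category $\ovr{\CC}$, every classical theory on $\ovr{\Int}\times\ovr{\CC}$ which is topological along $\Int$ has a functorial quantization over $\bbK[\hbar]$. It satisfies Einstein causality strictly and inherits any homotopy time-slice axiom. Its topological quantizations are classified by its classical deformations. At $\hbar=1$ one obtains an equivalence between classical and quantum theories which extends $\QQQ_{\mathsf{lin}}$. See Theorem \ref{theo:main} and Corollary \ref{cor:main}.
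\item[(2)] \emph{Covariance depends on parity.} The same holds with intervals replaced by the category of all oriented $m$-disks and embeddings if $m$ is odd, and this gives quantizations on all oriented $m$-manifolds. For even $m$ there is no quantization functor on this category, although there is one on each fixed manifold with a line field. See Corollary \ref{cor:manifolds}, Example \ref{ex:fixed} and Theorem \ref{theo:even}.
\item[(3)] \emph{The hypothesis cannot be dropped.} Some classical locally covariant theory satisfying the time-slice axiom has no quantization. See Proposition \ref{prop:Loc}.
\end{enumerate}

Let us relate this to earlier work. For theories that are topological in all directions of $\bbR^m$, with commutativity understood up to coherent homotopy, quantizations are known to exist. This follows from formality of the little disks operads \cite{Kon99,Tamarkin} and the additivity theorems of Lurie, Rozenblyum and Safronov \cite{HA,Safronov}, see \cite{CPTVV} and \cite[Section 5]{MS}. For perturbative Lagrangian theories on $\bbR^{d'}\times\bbC^d$, Wang and Williams \cite{WW} proved that anomalies vanish if $d'\geq 2$, see also \cite{BG}. Result (1) is a model-independent theorem of this kind, in which the order of factors in the associative product plays the role of the second topological direction. It requires neither a Lagrangian nor any geometric structure on $\ovr{\CC}$, and it produces strict theories in the sense of \cite{BS}. The parity in (2) is the one that Khoroshkin and Willwacher \cite{KW} found for the rotation action on the little disks operads, and framing anomalies of AKSZ theories were studied in \cite{EG}. Our proof does not use these results.
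\sk

Our main tool is a formality theorem for planar configuration spaces in which only points that are adjacent in a graph must be distinct. Khoroshkin and Lyskov \cite{KL} proved formality of these spaces as a contractad, a structure indexed by connected graphs. We need compatibility with arbitrary graphs, deletion of edges, units and a reflection, and we give an independent proof. The use of holomorphic logarithmic forms is inspired by \cite{Vaintrob,DPP}. In place of compactifications and regularized integrals, we integrate over chains of infinitesimally small squares.
\sk

The paper is organized as follows. In Section \ref{sec:prelim} we state the quantization problem and describe the field theory operads of \cite{BS} in terms of graphs. In Section \ref{sec:interval} we prove the formality theorem and quantize theories in which intervals move continuously. In Section \ref{sec:change} we develop a criterion for changing the orthogonal category, and use it to split off an interval from a category of disks. Section \ref{sec:quant} contains the quantization theorem and Section \ref{sec:anomalies} the obstructions. Two technical lemmas are proven in Appendix \ref{app}.

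\section{\label{sec:prelim}Preliminaries}
We fix a field $\bbK$ of characteristic zero and denote by $\Ch(\bbK)$ the category of unbounded chain complexes. For colored operads $\mathcal{O}$ in $\Ch(\bbK)$ we use the following facts \cite{Hinich,PS}.
\begin{itemize}
\item[(O1)] The $\mathcal{O}$-algebras form a cofibrantly generated model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. We write $\Alg(\mathcal{O})$ for the associated $\infty$-category.
\item[(O2)] A quasi-isomorphism of operads with the same colors induces an equivalence of these $\infty$-categories.
\item[(O3)] The functor from $\Alg(\mathcal{O})$ to families of complexes is conservative and preserves sifted colimits.
\end{itemize}
A $\bbK[\hbar]$-linear operad is regarded as a $\bbK$-linear one, with $\hbar$ as a unary operation. This does not change its algebras. If its components are flat over $\bbK[\hbar]$, so are its cofibrant algebras, because as graded objects they are retracts of free algebras. The reductions modulo $\hbar$ and modulo $\hbar-1$ preserve quasi-isomorphisms between flat algebras. We always compute them on flat algebras. They then commute with restriction along morphisms of flat operads.

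\subsection{The quantization problem}
An \emph{orthogonal category} $\ovr{\CC}=(\CC,\perp)$ is a small category with a symmetric relation on pairs of morphisms with a common target, which is stable under pre- and post-composition. In a product $\ovr{\DD}\times\ovr{\CC}$, two morphisms are orthogonal if at least one of their two components is.

A \emph{$\BD$-algebra} is a unital associative dg algebra over $\bbK[\hbar]$ with a $\bbK[\hbar]$-bilinear Lie bracket which is a derivation in each entry and satisfies
\[
ab-(-1)^{|a||b|}\,ba\,=\,\hbar\,\{a,b\}\quad.
\]
The operad $\BD$ reduces to $\Pois$ at $\hbar=0$ and to $\As$ at $\hbar=1$. From now on, $\P$ denotes one of the operads $\uLie$, $\Pois$, $\As$, $\BD$ and $\Pois[\hbar]:=\Pois\otimes\bbK[\hbar]$. Here $\uLie$ describes Lie algebras with a distinguished central element. Each $\P$ has a Lie bracket, which for $\As$ is the commutator. A \emph{field theory of type $\P$} on $\ovr{\CC}$ is a functor $\AAA$ from $\CC$ to $\P$-algebras such that
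\[
\{\AAA(f_1)(-),\AAA(f_2)(-)\}=0\qquad\text{for all }f_1\perp f_2\quad,
\]
see \cite[Definition 3.3]{BS}. We denote by $\FT(\ovr{\CC},\P)$ the $\infty$-category obtained by inverting object-wise quasi-isomorphisms. For $\P=\BD$ and $\P=\Pois[\hbar]$, reduction modulo $\hbar$ defines the \emph{classical limit} $\cl:\FT(\ovr{\CC},\P)\to\FT(\ovr{\CC},\Pois)$. It is left adjoint to restriction along $\P\to\Pois$.

\begin{defi}
A \emph{quantization} of $\AAA\in\FT(\ovr{\CC},\Pois)$ is a theory $\AAA_\hbar\in\FT(\ovr{\CC},\BD)$ with an equivalence $\cl(\AAA_\hbar)\simeq\AAA$. A \emph{quantization functor} on a full subcategory of $\FT(\ovr{\CC},\Pois)$ is a functor $\QQQ$ to $\FT(\ovr{\CC},\BD)$ with a natural equivalence $\cl\,\QQQ\simeq\id$.
\end{defi}

\subsection{Graphical operads}
A \emph{graph} $G$ on a finite, possibly empty, set $V$ is a set of two-element subsets $uv$ of $V$. A morphism of graphs relabels the vertices bijectively and deletes some edges. The graph $G\circ_vH$ is obtained by replacing the vertex $v$ by the graph $H$ and joining each vertex of $H$ to each neighbor of $v$. We write $\AO(G)$ for the set of acyclic orientations of $G$.

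\begin{defi}
A \emph{graphical operad} $\G$ is a functor from graphs to $\Ch(\bbK)$, or to simplicial sets, with a unit in $\G(\bullet)$ and natural compositions $\circ_v:\G(G)\otimes\G(H)\to\G(G\circ_vH)$ that satisfy the unit and associativity axioms of an operad.
\end{defi}

Graphical operads are the algebras over a colored operad whose colors are graphs, so (O1) applies to them.

Let $\P(G)$ be the multilinear part of the $\P$-algebra with generators $x_v$, for $v\in V$, and relations $\{x_u,x_v\}=0$, for distinct $u,v$ with $uv\notin G$. An element that brackets to zero with some generators does so with the subalgebra they generate. Hence substitution makes $G\mapsto\P(G)$ a graphical operad. Let $L_G$ be the Lie algebra with the same presentation and $\Lie(G)$ its multilinear part. We give the bracket \emph{weight} $1$ and $\hbar$ weight $-1$, and we denote weight components by a superscript $(j)$.

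\begin{lem}\label{lem:PBW}
Let $G$ have $n$ vertices and set $n^\prime:=\max(n-1,0)$.
\begin{itemize}
\item[a)] $\As(G)=\bbK[\AO(G)]$, and $\Lie(G)=0$ if $G$ is disconnected. Moreover,
\[
\Pois^{(j)}(G)=\bigoplus_{\pi}\,\bigotimes_{B\in\pi}\Lie(G\vert_B)\quad,
\]
where $\pi$ runs over the partitions of $V$ into $n-j$ blocks.
\item[b)] $\BD(G)$ is free over $\bbK[\hbar]$. Setting $\hbar=1$ identifies the $\BD^{(j)}$ with a decreasing filtration $F^j$ of $\As$ with $F^j/F^{j+1}=\Pois^{(j)}$. One has $F^0=\As$, $F^{n^\prime}(G)=\uLie(G)$ and $F^{n^\prime+1}(G)=0$.
\end{itemize}
\end{lem}
\begin{proof}
For $\As$ and $\Pois$, the algebras with the given presentation are $U(L_G)$ and $\Sym(L_G)$. Multilinear words modulo transpositions of neighboring letters that are not adjacent in $G$ correspond to acyclic orientations \cite{CF}. Also $L_{G_1\sqcup G_2}=L_{G_1}\times L_{G_2}$. This proves a).

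By the Poincar\'e--Birkhoff--Witt theorem, $U_\hbar(L_G):=T(L_G)[\hbar]/(xy-yx-\hbar[x,y])$ is free over $\bbK[\hbar]$ and reduces to $\Sym(L_G)$. The commutator divided by $\hbar$ makes it a $\BD$-algebra. A Lie morphism from $L_G$ to a $\BD$-algebra extends uniquely to an algebra morphism on $U_\hbar(L_G)$, and this preserves brackets by the derivation property. So $U_\hbar(L_G)$ is the $\BD$-algebra with the given presentation, and b) follows.
\end{proof}

\subsection{\label{subsec:simplicial}Simplicial orthogonal categories}
A \emph{simplicial orthogonal category} $\ovr{\CC}$ is a small simplicial category with an orthogonality relation in each simplicial degree, preserved by all simplicial operators. Given a tuple $\und{f}$ of $k$-simplices $f_i\in\CC(c_i,t)_k$, let $G(\und{f})$ be the graph with an edge $ij$ whenever $f_i$ is \emph{not} orthogonal to $f_j$. Simplicial operators can only delete edges, and $G(\und{f}\circ_i\und{g})\subseteq G(\und{f})\circ_iG(\und{g})$. Hence a graphical operad $\G$ defines a colored operad
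\begin{equation}\label{eqn:GC}
\G_{\ovr{\CC}}(\und{c};t)\,:=\,N\Big(\bigoplus_{\und{f}\in\prod_i\CC(c_i,t)_\bullet}\G\big(G(\und{f})\big)\Big)\quad,
\end{equation}
where $N$ denotes total normalized chains and compositions use the shuffle map. This construction preserves quasi-isomorphisms.

For an ordinary orthogonal category, $\P_{\ovr{\CC}}$ is the quotient of $\bigoplus_{\und{f}}\P(n)$ by the operadic ideal generated by the brackets along orthogonal pairs. This is the field theory operad of \cite[Definition 3.11]{BS}, so $\FT(\ovr{\CC},\P)=\Alg(\P_{\ovr{\CC}})$ by \cite[Theorem 3.12]{BS}. In the simplicial case we take this equality as the definition.
\sk

A \emph{coefficient system} $\F$ on $V$ is a functor from the poset of graphs on $V$ to vector spaces, covariant for deleting edges. Let $X$ be a simplicial set whose simplices $x$ carry graphs $G(x)$ on $V$, such that simplicial operators only delete edges. We set
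\[
N(X;\F):=N\Big(\bigoplus_{x\in X_\bullet}\F(G(x))\Big)\quad,\qquad X_S:=\{x: G(x)\cap S=\emptyset\}\quad,
\]
for any graph $S$ on $V$. The first expression is exact in $\F$. Let $\F_S(G)$ be $\bbK$ if $G\cap S=\emptyset$, and $0$ otherwise. These are the representable systems, so every $\F$ has a resolution by direct sums of them. Note that $N(X;\F_S)=N(X_S)$.

\section{\label{sec:interval}Field theories with an interval direction}
Let $J:=(-1,1)$. We denote by $\Emb_m$ the singular complex of the monoid of smooth self-embeddings of $J^m$, regarded as a simplicial category with one object. Two simplices are orthogonal if their images are disjoint at every point of the simplex. Let $\Emb_1^+\subset\Emb_1$ be the orientation preserving part. We define the graphical operad
\[
\E\P(G)\,:=\,N\big((\Emb_1^+)^V;\,\P(G\cap-)\big)\quad.
\]
Conjugating with the reflection $r$ of $J$ defines an action of $\bbZ_2$ on $\E\P$. The goal of this section is to compare $\E\BD$ with $\E\Pois[\hbar]$, equivariantly.

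For $X=(\Emb_1^+)^V$, the subset $X_S$ is the singular complex of a disjoint union of convex sets, one for each way of ordering the pairs in $S$ from left to right. Hence
\begin{equation}\label{eqn:XS}
X_S\,\simeq\,\AO(S)\quad,\qquad\text{naturally in }S\quad.
\end{equation}

\subsection{Purity}
\begin{lem}\label{lem:purity}
The homology of $\E\Pois^{(j)}(G)$ is concentrated in degree $j$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:PBW} a) and the K\"unneth theorem, it suffices to show for $n=|V|\geq1$ that $N(X;\Lie(G\cap-))$ has homology only in degree $n-1$.

Let $\Pi$ be the permutohedron. Its faces are the ordered partitions $(B_1,\dots,B_k)$ of $V$, and such a face has dimension $n-k$. Label it by the graph of all pairs that lie in a common block. Since $\Pi$ is the cell complex dual to the arrangement of hyperplanes $y_u=y_v$ in $\bbR^V$, the subcomplex $\Pi_S$ of faces whose graph avoids $S$ is a deformation retract of the complement of the hyperplanes indexed by $S$. So $\Pi_S\simeq\AO(S)$.

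By \eqref{eqn:XS}, both $N(X_S)$ and the cellular chains $C_\bullet(\Pi_S)$ resolve the contravariant functor $S\mapsto\bbK[\AO(S)]$. Both consist of sums of representable functors of $S$, so they are naturally chain homotopy equivalent. Tensoring over the poset of graphs with $S\mapsto\F(\text{complement of }S)$ gives $N(X;\F)\simeq C_\bullet(\Pi;\F)$, for every $\F$. If $\F=\Lie(G\cap-)$, the faces with $k\geq2$ contribute zero because their graphs are disconnected. Only the face of dimension $n-1$ remains.
\end{proof}

\subsection{\label{subsec:formality}Formality}
Let $\H$ be the homology of $\E\As$, regarded as a graphical operad with zero differential.

\begin{theo}\label{theo:formality}
There are $\bbZ_2$-equivariant quasi-isomorphisms $\E\As\leftarrow\mathcal{S}\to\H$ of graphical operads.
\end{theo}

It suffices to prove this for $\bbK=\bbQ$, which we assume in this subsection. By Lemma \ref{lem:PBW} a), $\E\As(G)=N(Z(G))$, where a simplex of $Z(G)$ is a simplex $\und{h}$ of $(\Emb_1^+)^V$ with an acyclic orientation of $G\cap G(\und{h})$.

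\paragraph{Infinitesimal squares:} Let $t$ be a variable and $s\in\{1,t\}$. A $k$-simplex of $\Sq^s(G)$ is a family $(a_v,b_v)_{v\in V}$ of polynomials in $(x,t)\in\Delta^k\times\bbR$, with $a_v$ real and $b_v$ complex. For all sufficiently small $t>0$, the following must hold on all of $\Delta^k$:
\begin{itemize}
\item[(S1)] $a_v>0$, $|\Re b_v|+a_v\leq1$ and $|\Im b_v|+a_v\leq 1$, for all $v$.
\item[(S2)] For each edge $uv$ there is $\varepsilon\in\{\pm1,\pm\mathrm{i}\}$, independent of $(x,t)$, such that
\[
s\,\Re\big(\varepsilon(b_u-b_v)\big)>a_u+a_v\quad.
\]
\end{itemize}
We regard $(a_v,b_v)$ as the self-embedding $z\mapsto a_vz+b_v$ of the square $J^2\subset\bbC$. Composition of embeddings makes $\Sq^s$ a graphical operad. Indeed, insert $(a^\prime_i,b^\prime_i)$ at $v$. Then (S1) is preserved, and so is (S2) for edges of $H$. If $s\Re(\varepsilon(b_v-b_u))>a_u+a_v$, then (S1) and $s\leq 1$ give
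\[
s\,\Re\big(\varepsilon(b_v+a_vb_i^\prime-b_u)\big)\,>\,a_u+a_v-a_v(1-a_i^\prime)\,=\,a_u+a_va_i^\prime\quad.
\]

Let $\Sq^{\mathrm{c}}\subset\Sq^1$ consist of the simplices that do not depend on $t$. Such a simplex defines embeddings $h_v(y)=a_vy+\Re b_v$. The two squares at any edge of $G\cap G(\und{h})$ must be separated vertically, and we orient the edge from bottom to top. This defines a morphism $\Sq^{\mathrm{c}}\to Z$ of graphical operads. Lemma \ref{lem:squares} shows that all arrows in
\begin{equation}\label{eqn:squares}
\Sq^t\longrightarrow\Sq^1\longleftarrow\Sq^{\mathrm{c}}\longrightarrow Z
\end{equation}
are weak equivalences. It also shows that the centers $b_v$ define a weak equivalence from $\Sq^{\mathrm{c}}(G)$ to $\Conf_G(\bbC)$. Here $\Conf_G(M)\subseteq M^V$ denotes the space of tuples whose entries are distinct along the edges of $G$.

\paragraph{Logarithmic forms:} Let $\OS(G)$ be the $\bbC$-algebra of forms on $\Conf_G(\bbC)$ generated by $\omega_{uv}:=\dd\log(b_u-b_v)$, for $uv\in G$. It maps isomorphically onto $\hh^\bullet(\Conf_G(\bbC);\bbC)$ by Brieskorn's theorem \cite{Brieskorn}. Consider the dg algebra
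\[
\Omega(G):=\OS(G)\otimes\bbC[\ell_v,\dd\ell_v:v\in V]
\]
of forms on $\Conf_G(\bbC)\times\bbR^V$, where $\ell_v$ stands for $\log a_v$. We define dg algebra maps $\Delta_v:\Omega(G\circ_vH)\to\Omega(G)\otimes\Omega(H)$ by
\begin{equation}\label{eqn:Delta}
\omega_{ij}\mapsto\dd\ell_v+\omega^\prime_{ij}\quad,\qquad\omega_{iu}\mapsto\omega_{vu}\quad,\qquad\ell_i\mapsto\ell_v+\ell_i^\prime\quad,
\end{equation}
for vertices $i,j$ of $H$ and $u\neq v$ of $G$. Primes refer to the second factor, and generators not involving $H$ are fixed. The map $\Delta_v$ is well defined because it is the limit as $\lambda\to0$ of the pullbacks along $b_i=b_v+\lambda e^{\ell_v}b_i^\prime$, $\ell_i=\ell_v+\ell_i^\prime$. Coassociativity is immediate on generators, and the counit is evaluation at $\ell=0$. The projections $\Omega(G)\to\OS(G)$ that kill all $\ell_v$ and $\dd\ell_v$ are quasi-isomorphisms, and the $\Delta_v$ descend along them.

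Let $\Lambda$ be the algebra of germs at $t=0^+$ of complex functions that are $O(|\log t|^N)$ for some $N$, modulo the ideal of those that are $O(t\,|\log t|^N)$ for some $N$. It is a nonzero commutative $\bbC$-algebra. Dualizing, we get a quasi-isomorphism of graphical operads
\begin{equation}\label{eqn:A}
\mathcal{A}:=\Hom_\bbC(\OS,\Lambda)\longrightarrow\Hom_\bbC(\Omega,\Lambda)\quad,
\end{equation}
where $\mathcal{A}$ has zero differential.

\begin{propo}\label{prop:integration}
Sending a simplex $\sigma$ to $\alpha\mapsto\big(t\mapsto\int_{\Delta^k}\sigma_t^\ast\alpha\big)$ defines a morphism of graphical operads $N(\Sq^t)\to\Hom_\bbC(\Omega,\Lambda)$. It induces an isomorphism $\hh_\bullet(\Sq^t)\otimes_\bbQ\Lambda\cong\mathcal{A}$.
\end{propo}
\begin{proof}
The function $t\mapsto\min_xa_v(x,t)$ is positive and semialgebraic, so it is at least $t^N$ for some $N$ and all small $t$. By (S1) and (S2), the functions $\log a_v$ and $\log|b_u-b_v|$, for $uv\in G$, are therefore $O(|\log t|)$ uniformly in $x$. The argument of $\varepsilon(b_u-b_v)$ lies in $(-\frac{\pi}{2},\frac{\pi}{2})$. Each of these functions is a multiple of the logarithm or arctangent of a rational function of $x$ whose degree is bounded independently of $t$. By Lemma \ref{lem:area}, the integrals are $O(|\log t|^N)$ for some $N$. The resulting map vanishes on degenerate simplices, is a chain map by Stokes' theorem, and preserves units and morphisms of graphs.

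Now compose a $p$-simplex of $\Sq^t(G)$ with a $q$-simplex of $\Sq^t(H)$. By definition of the shuffle map, we must integrate over $\Delta^p\times\Delta^q$. All generators pull back exactly as in \eqref{eqn:Delta}, except for $\omega_{iu}$, which pulls back to
\[
\omega_{vu}+\dd\log(1+\eta)\quad,\qquad\eta=\frac{a_v\,b_i^\prime}{b_v-b_u}\quad.
\]
By (S1) and (S2) we have $|\eta|\leq\sqrt2\,t$. The real and imaginary parts of $\log(1+\eta)$ are thus $O(t)$, and they are again of the form described above. By Lemma \ref{lem:area}, every term containing a factor $\dd\log(1+\eta)$ integrates to $O(t\,|\log t|^N)$, which is zero in $\Lambda$. The remaining term is the integral of $\Delta_v\alpha$. Fubini's theorem now gives compatibility with compositions.

Finally, a cycle $z$ of $\Sq^t(G)$ is homologous in $\Sq^1(G)$ to a cycle $z_0$ of $\Sq^{\mathrm{c}}(G)$. For small $t$, forms in $\OS(G)$ have the same periods on $z_t$ and on $z_0$. So the map on homology is the period pairing of $\Conf_G(\bbC)$, which is perfect.
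\end{proof}

It remains to descend from $\Lambda$ to $\bbQ$ and to restore the reflection. We use the principle that formality is detected by a lift of the grading. It goes back to Sullivan and Kaledin, see \cite{Petersen,Emprin} for operadic versions.

\begin{proof}[Proof of Theorem \ref{theo:formality}]
Let $\R\to\E\As$ be a functorial cofibrant replacement, so that $\bbZ_2$ acts on $\R$. By \eqref{eqn:squares}, \eqref{eqn:A} and Proposition \ref{prop:integration}, there is a morphism $\varphi:\R\to\mathcal{A}$ whose $\Lambda$-linear extension $\varphi_\Lambda:\R\otimes\Lambda\to\mathcal{A}$ is a quasi-isomorphism. This extension is surjective because $\mathcal{A}$ has zero differential. Hence the induced map of square-zero extensions $\R\ltimes(\R\otimes\Lambda)\to\R\ltimes\mathcal{A}$ is an acyclic fibration.

The assignment $x\mapsto(x,|x|\,\varphi(x))$ is a morphism $\R\to\R\ltimes\mathcal{A}$. Lifting it gives a derivation $\R\to\R\otimes\Lambda$ of degree zero which commutes with $\dd$ and induces multiplication by $k$ on $\hh_k$. Compose it with a $\bbQ$-linear map $\Lambda\to\bbQ$ that sends $1$ to $1$, and average over $\bbZ_2$. The result is an equivariant derivation $\delta$ of $\R$ that acts on $\hh_k(\R)$ by $k$.

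Consider the graphical operad $\R\otimes\bbQ[u,\xi]$, with $|u|=0$, $|\xi|=-1$ and differential $\dd+\xi(\delta-u\partial_u)$. The coefficient $\R_k$ of $u^k$ is the homotopy fiber of $\delta-k$. Since $\delta-k$ is invertible on $\hh_j(\R)$ for $j\neq k$, the homology of $\R_k$ consists of one copy of $\hh_k(\R)$ in degree $k$ and one in degree $k-1$.

Let $\tau_{\geq k}$ denote the subcomplex consisting of the cycles in degree $k$ and of everything in higher degrees. Then $\mathcal{S}:=\bigoplus_{k\geq0}\tau_{\geq k}\R_k$ is a graphical suboperad. Setting $u=1$ and $\xi=0$ gives a quasi-isomorphism $\mathcal{S}\to\R$. Projecting $\tau_{\geq k}\R_k$ onto its homology in degree $k$ gives a quasi-isomorphism $\mathcal{S}\to\H$. Both are equivariant morphisms of graphical operads.
\end{proof}

\subsection{Quantization along the interval}
\begin{propo}\label{prop:zigzag}
There is a zig-zag of $\bbZ_2$-equivariant, weight preserving quasi-isomorphisms of flat $\bbK[\hbar]$-linear graphical operads from $\E\BD$ to $\E\Pois[\hbar]$, whose reduction modulo $\hbar$ is a zig-zag followed by its own reverse.
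\end{propo}
\begin{proof}
For a graphical operad $\G$ we set $\mathrm{Rees}(\G):=\bigoplus_{j\in\bbZ}\tau_{\geq j}\G$. The $j$-th summand has weight $j$, and $\hbar$ acts by the inclusions. By Lemmas \ref{lem:PBW} b) and \ref{lem:purity}, the homology of $\E F^j$ lies in degrees $\geq j$ and that of $\E\As/\E F^j$ lies in degrees $<j$. Together with Theorem \ref{theo:formality}, this gives quasi-isomorphisms
\[
\E\BD=\bigoplus_j\E F^j\longleftarrow\bigoplus_j\tau_{\geq j}\E F^j\longrightarrow\mathrm{Rees}(\E\As)\longleftarrow\mathrm{Rees}(\mathcal{S})\longrightarrow\mathrm{Rees}(\H)=\H[\hbar]\quad.
\]
All terms are weight graded and $\hbar$ acts injectively, so they are flat. Reducing modulo $\hbar$ gives a zig-zag from $\E\Pois$ to $\H$. Tensor it with $\bbK[\hbar]$, reverse it, and append it to the zig-zag above.
\end{proof}

Let $\ovr{\YY}$ be a simplicial orthogonal category with a functor $o$ to the group $\bbZ_2$. We denote by $\Emb_1\rtimes\ovr{\YY}\subseteq\Emb_1\times\ovr{\YY}$ the subcategory of those $(h,f)$ for which the orientation character of $h$ equals $o(f)$. Restricting along $f\mapsto(r^{o(f)},f)$, every theory on it has an \emph{underlying functor} from $\YY$ to complexes.

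\begin{propo}\label{prop:interval}
There is an equivalence $\Phi:\FT(\Emb_1\rtimes\ovr{\YY},\Pois[\hbar])\to\FT(\Emb_1\rtimes\ovr{\YY},\BD)$ that commutes with
\begin{itemize}
\item[a)] the classical limit,
\item[b)] passage to the underlying functor from $\YY$ to complexes of $\bbK[\hbar]$-modules, and
\item[c)] the forgetful functors to theories of type $\uLie$.
\end{itemize}
Reduction modulo $\hbar-1$ intertwines $\Phi$ with an equivalence $\Phi_1$ between theories of type $\Pois$ and of type $\As$. This equivalence satisfies c), and b) over $\bbK$.
\end{propo}
\begin{proof}
For a graphical operad $\G$ with an involution $\rho$, let $\G_{\ovr{\YY},o}$ be the operad \eqref{eqn:GC} with the twisted composition
\[
(\und{f},p)\circ_i(\und{g},q):=\big(\und{f}\circ_i\und{g},\,p\circ_i\rho^{o(f_i)}q\big)\quad.
\]
Write the morphisms of $\Emb_1\rtimes\YY$ as $(h\,r^{o(f)},f)$ with $h\in\Emb_1^+$. The shuffle map is then an operad morphism $(\E\P)_{\ovr{\YY},o}\to\P_{\Emb_1\rtimes\ovr{\YY}}$, and it is a quasi-isomorphism by the Eilenberg--Zilber theorem. Applying $(-)_{\ovr{\YY},o}$ to Proposition \ref{prop:zigzag} and using (O2), we obtain $\Phi$. Reducing the zig-zag modulo $\hbar-1$, we obtain $\Phi_1$.

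Item a) holds because a zig-zag followed by its reverse induces the identity on algebras. Item b) holds because the units give compatible maps from $N(\bbK[\YY])\otimes\bbK[\hbar]$ to all operads in the zig-zag.

For c), let $\M$ be a term of the zig-zag, or its reduction modulo $\hbar$. Consider the $\bbK$-linear graphical suboperad $L\M(G):=\bigoplus_{j\geq n^\prime}\M^{(j)}(G)$, with $n^\prime$ as in Lemma \ref{lem:PBW}. For a term $\M$ of the zig-zag, $\M^{(j)}(G)$ is acyclic when $j>n^\prime$. So $L\M\to L(\M/\hbar)$ is a quasi-isomorphism, and at both ends of the zig-zag it is the identity of $\E\uLie$. The $L(\M/\hbar)$ form a zig-zag followed by its reverse. Therefore the zig-zag of the $L\M$ induces the identity on theories of type $\uLie$. Restriction along $L\M\to\M$ and $L\M\to\M/(\hbar-1)$ proves c).
\end{proof}

\section{\label{sec:change}Change of orthogonal category}
\subsection{Configuration equivalences}
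Let $\ovr{\DD}$ be a simplicial orthogonal category with classifying space $|\DD|$, and let $\ovr{\CC}$ be an orthogonal category. A theory on $\ovr{\DD}\times\ovr{\CC}$ is \emph{topological} (along $\DD$) if it sends all morphisms $(f,\id)$ to quasi-isomorphisms. The complexes $\AAA(-,c)$ then form a local system on $|\DD|$. We write $\FT^\tp$ for the full subcategory of topological theories.

For a graph $S$ on $\{1,\dots,n\}$, let $\DD_S(\und{d};t)\subseteq\prod_i\DD(d_i,t)$ consist of the tuples with $f_i\perp f_j$ for all $ij\in S$. We define
\[
\Conf_S(\ovr{\DD},t)\,:=\,\hocolim_{\und{d}\in(\DD^n)^{\mathrm{op}}}\DD_S(\und{d};t)\quad,
\]
which is a space over $|\DD|^n$. We call $\ovr{\DD}$ \emph{homogeneous} if all morphisms $t\to t^\prime$ induce weak equivalences of these spaces. An orthogonal functor is a \emph{configuration equivalence} if it induces weak equivalences of these spaces, for all $S$ and $t$. The source of a configuration equivalence is homogeneous if its target is.

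\begin{propo}\label{prop:change}
Let $F:\ovr{\DD}\to\ovr{\DD}{}^\prime$ be a configuration equivalence with homogeneous target. Suppose that the homotopy fibers of $|F|$ have the $\bbK$-homology of a point. Then
\[
F^\ast:\FT^\tp(\ovr{\DD}{}^\prime\times\ovr{\CC},\P)\longrightarrow\FT^\tp(\ovr{\DD}\times\ovr{\CC},\P)
\]
is fully faithful. Its essential image consists of the theories whose local systems $\AAA(-,c)$ are all pulled back from $|\DD^\prime|$.
\end{propo}
\begin{proof}
Pullback of local systems along $p=|F|$ is fully faithful. Indeed, the counit $p_!\,p^\ast X\to X$ is fiber-wise the augmentation of the chains on the homotopy fiber, tensored with $X$.

Consider the forgetful functor from theories on $\ovr{\DD}\times\ovr{\CC}$ to families $X=(X_c)_{c\in\CC}$ of dg modules over $N(\bbK[\DD])$. It has a left adjoint $T$, given by the relative free algebra. The value of $TX$ at $(t,c)$ is the sum over $n$ of the $\Sigma_n$-coinvariants of
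\begin{equation}\label{eqn:T}
\bigoplus_{\und{c}}\ \bigoplus_{\und{g}\in\prod_i\CC(c_i,c)}N\Big(\prod\nolimits_i\DD(-,t);\,\P\big(G(\und{g})\cap-\big)\Big)\otimes^{\bbL}_{\DD^n}\big(X_{c_1}\boxtimes\cdots\boxtimes X_{c_n}\big)\quad.
\end{equation}
The tensor product is derived because external products of cofibrant modules are cofibrant. Define $T^\prime$ likewise for $\ovr{\DD}{}^\prime$.

Suppose that the $X_c$ are local systems, and replace the coefficient system in a summand of \eqref{eqn:T} by $\F_S$. The summand then becomes the chain complex of $\Conf_S(\ovr{\DD},t)$ with local coefficients in $X_{c_1}\boxtimes\cdots\boxtimes X_{c_n}$. Every coefficient system is resolved by sums of the $\F_S$, see Section \ref{subsec:simplicial}. Our hypotheses therefore imply that $T^\prime$ preserves families of local systems and that $TF^\ast X\to F^\ast T^\prime X$ is an equivalence for such families.

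It follows that the source of $F^\ast$ and its claimed image both have forgetful functors to families of local systems on $|\DD^\prime|$, that these have left adjoints, and that $F^\ast$ intertwines the left adjoints. By (O3), the forgetful functors are conservative and preserve geometric realizations. Under these conditions $F^\ast$ is an equivalence onto its claimed image, by the Barr--Beck--Lurie theorem in the form of \cite[Corollary 4.7.3.16]{HA}.
\end{proof}

\subsection{Categories of disks}
A simplicial monoid is \emph{grouplike} if its $\pi_0$ is a group. A grouplike orthogonal monoid is homogeneous. Examples are $\Emb_m\simeq O(m)$ and $\Emb_1\times\Emb_{m-1}$.

\begin{lem}\label{lem:conf}
\begin{itemize}
\item[a)] Let $\theta:\DD\to\GG$ be a functor to a grouplike orthogonal monoid which is a Kan fibration on mapping spaces. Then $\theta$ is a configuration equivalence for the pullback orthogonality relation on $\DD$.
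\item[b)] Evaluation at the origin gives a weak equivalence $\Conf_S(\Emb_m)\simeq\Conf_S(J^m)$.
\item[c)] The product map $\Emb_1\times\Emb_{m-1}\to\Emb_m$ is a configuration equivalence.
\end{itemize}
\end{lem}
\begin{proof}
\emph{Item a):} The map $\GG_S\to\GG^n$ is equivariant for the grouplike monoid $\GG^n$. Hence $\GG_S\simeq\GG^n\times\Conf_S(\GG)$ equivariantly, and $\Conf_S(\GG)$ is its homotopy fiber. By assumption, $\DD_S(\und{d};t)$ is the homotopy pullback of this map. So it is naturally equivalent to $\prod_i\DD(d_i,t)\times\Conf_S(\GG)$. The first factor is representable and has contractible homotopy colimit.

\emph{Item b):} Values and derivatives at the origin define a weak equivalence $(\Emb_m)_S\to\Conf_S(J^m)\times GL_m(\bbR)^n$. The proof is the usual one for complete graphs: given a compact family, precompose with a small dilation and then interpolate linearly to the affine part. Taking homotopy fibers over $\Emb_m^n\simeq GL_m(\bbR)^n$ gives the claim.

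\emph{Item c):} The simplicial set $(\Emb_1\times\Emb_{m-1})_S$ is the union of the $(\Emb_1)_{S_1}\times(\Emb_{m-1})_{S_2}$ with $S_1\cup S_2=S$, and this family is closed under intersections. In the same way, $\Conf_S(J^m)$ is the union of the open sets $\Conf_{S_1}(J)\times\Conf_{S_2}(J^{m-1})$. Gluing the equivalences from b) and taking homotopy fibers proves the claim.
\end{proof}

\begin{defi}
A \emph{category of $m$-disks} is a simplicial orthogonal category $\ovr{\BB}$, whose mapping spaces are Kan complexes, with a configuration equivalence $\theta:\ovr{\BB}\to\Emb_m$. Its \emph{tangent bundle} is the vector bundle classified by $|\theta|:|\BB|\to BO(m)$.
\end{defi}

\begin{ex}\label{ex:disks}
Let $\ovr{\Man_m}$ be the ordinary category of oriented $m$-manifolds and orientation preserving open embeddings, with disjointness as orthogonality relation. Let $\ovr{\Disk_m}$ be its full subcategory of manifolds diffeomorphic to $\bbR^m$. For a fixed $m$-manifold $M$, let $\ovr{\Disk(M)}$ be the poset of open subsets diffeomorphic to $\bbR^m$. In particular, $\ovr{\Int}=\ovr{\Disk(\bbR)}$. Identifying each object with $J^m$ defines $\theta$ for both $\Disk_m$ and $\Disk(M)$.

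These are categories of $m$-disks. Indeed, $\Conf_S(\ovr{\BB},U)$ is equivalent to the nerve of the poset of tuples of disks $U_i\subseteq U$ that are disjoint along $S$. It is thus equivalent to the homotopy colimit of the contractible open sets $\prod_iU_i\subseteq\Conf_S(U)$. The tuples containing a given configuration form a cofiltered poset. By the Seifert--van Kampen theorem \cite[Theorem A.3.1]{HA}, the homotopy colimit therefore maps to $\Conf_S(U)$ by a weak equivalence. This map is evaluation of embeddings on points, so it is compatible with Lemma \ref{lem:conf} b). The same theorem gives $|\Disk(M)|\simeq M$, with tangent bundle $TM$.
\end{ex}

\begin{propo}\label{prop:split}
Let $\ovr{\BB}$ be a category of $m$-disks, $m\geq1$. Suppose that $m$ is odd or that the tangent bundle has a line subbundle. Then there are configuration equivalences of homogeneous categories
\begin{equation}\label{eqn:split}
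\ovr{\BB}\longrightarrow\ovr{\BB}{}^\prime\longleftarrow\ovr{\BB}{}^{\prime\prime}\longrightarrow\Emb_1\rtimes\ovr{\BB}_1
\end{equation}
with the following properties. The outer functors are equivalences of the underlying $\infty$-categories. The homotopy fibers of $|\BB^{\prime\prime}|\to|\BB^\prime|$ have the $\bbK$-homology of a point. Finally, $\BB_1=\BB^{\prime\prime}$ as simplicial categories, and the last functor is a section of the projection.
\end{propo}
\begin{proof}
Put $\GG:=\Emb_1\times\Emb_{m-1}$. Let $\BB^\prime$ have the objects of $\BB$ and the mapping spaces $\BB(a,b)\times_{\Emb_m}\Emb_m^{\Delta^1}$, where paths are composed pointwise. Evaluating paths at their free end is a Kan fibration to $\Emb_m$, and constant paths give an equivalence $\BB\to\BB^\prime$. Set $\BB^{\prime\prime}:=\BB^\prime\times_{\Emb_m}\GG$, with projection $(\theta_1,\theta_2)$ to $\GG$. We pull back the orthogonality relation of $\Emb_m$ to $\BB^\prime$ and that of $\GG$ to $\BB^{\prime\prime}$.

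The homotopy fiber of $|\GG|\to|\Emb_m|$ is $O(m)/(O(1)\times O(m-1))=\bbR P^{m-1}$. It is connected, so $\BB^{\prime\prime}$ is the $\infty$-categorical pullback of this map along $\BB^\prime\to|\Emb_m|$. Passing to classifying spaces commutes with pullback along a map of spaces. Hence $|\BB^{\prime\prime}|\to|\BB^\prime|$ is the projectivized tangent bundle. For odd $m$, its fiber has the $\bbK$-homology of a point.

For even $m$, the line subbundle gives a section of the $\infty$-functor $\BB^{\prime\prime}\to\BB^\prime$. Represent this section by a simplicial functor to $\BB^{\prime\prime}$, and factor it as an equivalence followed by a fibration in the Bergner model structure \cite{Bergner}. We replace $\BB^{\prime\prime}$ by the middle term, again with the orthogonality relation pulled back from $\GG$. Now $\BB^{\prime\prime}\to\BB^\prime$ is an equivalence, and $\BB^{\prime\prime}\to\GG$ is still a Kan fibration on mapping spaces.

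In both cases, let $\ovr{\BB}_1$ be $\BB^{\prime\prime}$ with the orthogonality relation pulled back along $\theta_2$, and let $o$ be the orientation character of $\theta_1$. The last functor in \eqref{eqn:split} is $f\mapsto(\theta_1f,f)$. It is an equivalence because the components of $\Emb_1$ are contractible. The functor $\Emb_1\rtimes\ovr{\BB}_1\to\GG$, $(h,f)\mapsto(h,\theta_2f)$, is on mapping spaces a base change of the Kan fibration $(o,\theta_2)$. The orthogonality relation of its source is the pullback one.

By Lemma \ref{lem:conf} a), the functors from $\ovr{\BB}{}^\prime$ to $\Emb_m$, and from $\ovr{\BB}{}^{\prime\prime}$ and $\Emb_1\rtimes\ovr{\BB}_1$ to $\GG$, are configuration equivalences. Together with Lemma \ref{lem:conf} c) and the $2$-of-$3$ property, this completes the proof.
\end{proof}

\section{\label{sec:quant}The nonlinear quantization functor}
\begin{theo}\label{theo:main}
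Let $\ovr{\CC}$ be any orthogonal category and $\ovr{\BB}$ a category of $m$-disks, $m\geq1$. Suppose that $m$ is odd or that the tangent bundle of $\ovr{\BB}$ has a line subbundle. Then there are equivalences of $\infty$-categories
\begin{align*}
\Phi&:\FT^\tp(\ovr{\BB}\times\ovr{\CC},\Pois[\hbar])\stackrel{\sim}{\longrightarrow}\FT^\tp(\ovr{\BB}\times\ovr{\CC},\BD)\quad,\\
\Phi_1&:\FT^\tp(\ovr{\BB}\times\ovr{\CC},\Pois)\stackrel{\sim}{\longrightarrow}\FT^\tp(\ovr{\BB}\times\ovr{\CC},\As)\quad,
\end{align*}
which are intertwined by reduction modulo $\hbar-1$. The first one commutes with the classical limit. Both commute with the forgetful functors to theories of type $\uLie$, and with passage to the underlying functors from $\BB\times\CC$ to complexes over $\bbK[\hbar]$ and $\bbK$, respectively.
\end{theo}
\begin{proof}
Apply Proposition \ref{prop:change} to the three functors in \eqref{eqn:split}, and put $\ovr{\YY}:=\ovr{\BB}_1\times\ovr{\CC}$. For every $\P$, this identifies $\FT^\tp(\ovr{\BB}\times\ovr{\CC},\P)$ with a full subcategory of $\FT(\Emb_1\rtimes\ovr{\YY},\P)$.

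The functors $f\mapsto(\theta_1f,f)$ and $f\mapsto(r^{o(f)},f)$ are sections of the same equivalence $\Emb_1\rtimes\BB_1\to\BB_1$, so they are equivalent. Hence our subcategory is characterized by a condition on the underlying functor on $\YY$: for each $c\in\CC$, it is a local system on $|\BB_1|$ that is pulled back from $|\BB^\prime|$. By Proposition \ref{prop:interval} b), the equivalences of that proposition restrict to these subcategories.

The identifications are built from restriction functors. So they commute with reductions and forgetful functors, and they are fully faithful on the underlying functors. The remaining claims now follow from Proposition \ref{prop:interval}.
\end{proof}

For a linear theory $\mathfrak{B}$, let $\mathfrak{S}(\mathfrak{B})$ be its classical theory of polynomial observables. It is obtained object-wise from the symmetric algebra by identifying the distinguished central element with $1$.

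\begin{cor}\label{cor:main}
In Theorem \ref{theo:main}, let $\BB$ be an ordinary category, for example $\Int$. Then $\QQQ:=\Phi(-\otimes\bbK[\hbar])$ is a quantization functor on $\FT^\tp(\ovr{\BB}\times\ovr{\CC},\Pois)$ with the following properties.
\begin{itemize}
\item[a)] $\QQQ(\AAA)$ is represented by a strict functor to $\BD$-algebras that satisfies Einstein causality strictly. Its underlying functor is equivalent to $\AAA\otimes\bbK[\hbar]$. In particular, $\QQQ$ preserves homotopy $W$-constancy \cite[Definition 6.10]{BS} for every set $W$ of morphisms.
\item[b)] The $\infty$-category of topological quantizations of $\AAA$ is equivalent to that of topological deformations of $\AAA$ over $\bbK[\hbar]$ as a classical theory.
\item[c)] For every topological linear theory $\mathfrak{B}$, one has naturally $\QQQ(\mathfrak{S}(\mathfrak{B}))/(\hbar-1)\simeq\QQQ_{\mathsf{lin}}(\mathfrak{B})$.
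\end{itemize}
\end{cor}
\begin{proof}
We have $\cl\,\QQQ(\AAA)\simeq\cl(\AAA\otimes\bbK[\hbar])\simeq\AAA$. The objects of $\FT(\ovr{\BB}\times\ovr{\CC},\BD)$ are strict theories, which gives a). Item b) follows by taking fibers of $\cl$ over $\AAA$.

For c), the functors $\mathfrak{S}$ and $\QQQ_{\mathsf{lin}}$ are left adjoint to the forgetful functors to linear theories. Both are computed object-wise and preserve quasi-isomorphisms. For $\QQQ_{\mathsf{lin}}$ this is \cite[Corollary 5.3 and Lemma A.1]{BS}, and the same filtration by polynomial degree proves it for $\mathfrak{S}$. So they restrict to left adjoints on topological theories. Since the equivalence $\Phi_1$ commutes with the right adjoints, $\Phi_1\,\mathfrak{S}\simeq\QQQ_{\mathsf{lin}}$.
\end{proof}

Let $j:\ovr{\Disk_m}\times\ovr{\CC}\to\ovr{\Man_m}\times\ovr{\CC}$ be the inclusion. Recall that $\AAA$ is \emph{homotopy $j$-local} if the derived counit $\bbL j_!\,j^\ast\AAA\to\AAA$ is an equivalence \cite[Definition 6.7]{BS}. By a \emph{topological theory on oriented $m$-manifolds} we mean a homotopy $j$-local theory for which $j^\ast\AAA$ is topological.

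\begin{cor}\label{cor:manifolds}
For odd $m$ and any $\ovr{\CC}$, the topological classical theories on oriented $m$-manifolds admit a quantization functor with homotopy $j$-local values.
\end{cor}
\begin{proof}
Take $\bbL j_!\,\QQQ\,j^\ast$. Its values are homotopy $j$-local because $\id\simeq j^\ast\,\bbL j_!$ by \cite[Proposition 4.1]{BS}. The functors $\cl$ and $\bbL j_!$ commute because their right adjoints do. Hence $\cl\,\bbL j_!\,\QQQ\,j^\ast\AAA\simeq\bbL j_!\,j^\ast\AAA\simeq\AAA$.
\end{proof}

\begin{ex}\label{ex:fixed}
Theorem \ref{theo:main} applies to $\ovr{\Disk(M)}$ for every connected manifold $M$ of positive dimension that is non-compact or has Euler characteristic zero. The second factor may be $\ovr{\Loc}$, in which case the homotopy time-slice axiom is preserved. It may also be the poset of open subsets of a complex manifold, or of a manifold with boundaries and defects. Taking its product with a group, we see that all symmetries of a classical theory survive quantization.
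\end{ex}

\begin{ex}
For $\BB=\Int$ both sides have a simple description. Proposition \ref{prop:change} applies to $\ovr{\Int}\to\Emb_1^+$, because both classifying spaces are contractible. Theorem \ref{theo:formality} then gives $\FT^\tp(\ovr{\Int}\times\ovr{\CC},\As)\simeq\Alg(\H_{\ovr{\CC}})$.

On complete graphs, $\H$ is the homology of the little squares operad, which is the Gerstenhaber operad $\Ger$ \cite{Cohen}. Deleting edges is surjective on $\H$, since it is injective on $\OS$, and it kills the brackets of non-adjacent vertices. So $\Ger(G)$, defined as $\P(G)$ was above, surjects onto $\H(G)$. Both have the dimension of $\Pois(G)$: the first because multilinear parts differ only by degrees and signs, the second by the proofs of Lemma \ref{lem:purity} and Proposition \ref{prop:zigzag}. Thus
\[
\FT^\tp(\ovr{\Int}\times\ovr{\CC},\As)\,\simeq\,\FT(\ovr{\CC},\Ger)\,\simeq\,\FT^\tp(\ovr{\Int}\times\ovr{\CC},\Pois)\quad.
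\]
In particular, every diagram of dg Gerstenhaber algebras on $\CC$ whose brackets vanish on orthogonal pairs defines a quantum field theory.
\end{ex}

\section{\label{sec:anomalies}Obstructions to quantization}
In this section $\bbK$ is $\bbR$ or $\bbC$, and we use cohomological degrees. If $\g$ is a Lie algebra, then $\bbK\oplus\g$ with $\g\cdot\g=0$ is a Poisson algebra. Mathieu \cite{Mathieu} used such algebras to show that deformation quantization can fail, and our examples adapt his idea.

\subsection{Even-dimensional manifolds}
Let $\g=\mathfrak{so}(3)\oplus\mathfrak{so}(3)$. Let $\Gamma$ be the product of two copies of the rotation group of the cube, each acting on one summand. Then
\begin{equation}\label{eqn:Gamma}
\g^\Gamma=0\quad,\qquad\Hom_\Gamma(\Sym^2\g,\g)=0\quad.
\end{equation}
Indeed, for the rotation group of the cube, $\Sym^2\bbK^3$ is the sum of irreducible representations of dimensions $1$, $2$ and $3$, and the last one is the sign twist of $\bbK^3$.

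We define $\AAA_\g(M):=\bbK\oplus\big(\Omega^\bullet_{\mathrm{c}}(M)\otimes\g\big)$. The second summand squares to zero and has the bracket $\{\alpha\otimes a,\beta\otimes b\}=(\alpha\wedge\beta)\otimes[a,b]$. With extension by zero, this is a topological classical theory on $\ovr{\Disk_m}$ with an action of $\Gamma$. For odd $m$, it has an equivariant quantization by Corollary \ref{cor:main}.

Put $\mathsf{H}:=\hh^\bullet(|\Disk_m|;\bbK)$. The de Rham theorem is natural and multiplicative. So $\hh^\bullet(\holim_{\Disk_m}\Omega_{\mathrm{c}}^\bullet)$ is the reduced cohomology ring of the homotopy colimit of the one-point compactifications of the disks. This homotopy colimit, formed in pointed spaces, is the Thom space of the tangent bundle. The ring is therefore $\mathsf{H}\,U$ with $U^2=e\,U$, where $U$ is the Thom class and $e\in\mathsf{H}^m$ the Euler class.

\begin{lem}\label{lem:Euler}
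For even $m\geq2$, one has $\mathsf{H}^1=0$ and $e^2\neq0$.
\end{lem}
\begin{proof}
A class in $\mathsf{H}^1$ is a homomorphism $\chi$ from the monoid of orientation preserving self-embeddings of $\bbR^m$ to $(\bbK,+)$. A compactly supported diffeomorphism $\phi$ satisfies $\phi\,\iota=\iota$ for some embedding $\iota$, so $\chi(\phi)=0$. By the disk theorem \cite{Palais}, any $f$ in the monoid agrees with such a $\phi$ on the unit ball. Precomposing with an embedding into this ball gives $\chi(f)=\chi(\phi)=0$.

Kotschick and Morita \cite[Theorem 1]{KM} proved that there is a flat oriented bundle of closed surfaces over a closed surface whose total space $P$ has nonzero signature. Its vertical Euler class $e_P$ satisfies $e_P^2[P]=3\,\mathrm{sign}(P)\neq0$. For $m=2q$, the product $P^q$ is a flat bundle with an $m$-dimensional fiber $M$ and a discrete holonomy group $\pi$. The square of its vertical Euler class is nonzero.

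Consider the category whose objects are the disks in $M$ and whose morphisms $D\to D^\prime$ are the $\gamma\in\pi$ with $\gamma D\subseteq D^\prime$. By Example \ref{ex:disks}, its classifying space is the Borel construction $M_{h\pi}$. Its evident functor to $\Disk_m$ pulls back the tangent bundle to the vertical tangent bundle. So $e^2$ has a nonzero pullback along $P^q\to M_{h\pi}\to|\Disk_m|$.
\end{proof}

\begin{theo}\label{theo:even}
Let $m\geq2$ be even. Then $\AAA_\g$ has no quantization to which the action of $\Gamma$ lifts, even in the homotopy category. Consequently, topological classical theories on $\ovr{\Disk_m}$, or on oriented $m$-manifolds, admit a quantization functor for $m\geq 1$ if and only if $m$ is odd.
\end{theo}
\begin{proof}
Suppose that $\AAA_\hbar$ is such a quantization, and choose it cofibrant. Put
\[
R_k:=\hh^\bullet\big(\holim_{\Disk_m}\AAA_\hbar/\hbar^k\big)\quad.
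\]
We compute homotopy limits by the Thom--Whitney totalization, which is exact and lax symmetric monoidal. So $R_k$ is a $\BD$-algebra over $\mathsf{H}$ with an $\mathsf{H}$-linear action of $\Gamma$. There are equivariant long exact sequences
\[
\cdots\longrightarrow R_1\stackrel{\hbar^k}{\longrightarrow}R_{k+1}\longrightarrow R_k\longrightarrow\cdots\quad.
\]
Moreover, $R_1=\mathsf{H}\oplus(\mathsf{H}\,U\otimes\g)$ with $\{Ua,Ub\}=e\,U[a,b]$.

We claim that $a\mapsto Ua$ lifts to an equivariant map $a\mapsto\hat a\in R_k^m$ which, together with the unit, induces an isomorphism $(\mathsf{H}[\hbar]/\hbar^k)\otimes(\bbK\oplus\g)\cong R_k$. Assume this for $k$. The connecting map sends $\hat a$ to $R_1^{m+1}$, which equals $\mathsf{H}^{m+1}$ because $\mathsf{H}^1=0$. This is a trivial representation, so the image vanishes by \eqref{eqn:Gamma}. Hence the $\hat a$ lift to $R_{k+1}$, and we make the lifts equivariant by averaging. Now $R_{k+1}\to R_k$ is surjective, and the claim for $k+1$ follows from the five lemma.

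For even elements of $R_3$, write $x\circ y:=\frac12(xy+yx)$. Associativity implies
\[
(x\circ y)\circ z-x\circ(y\circ z)=\tfrac14[y,[x,z]]=\tfrac{\hbar^2}{4}\{y,\{x,z\}\}\quad.
\]
By \eqref{eqn:Gamma} we have $\hat a\circ\hat b=\kappa(a,b)\,1$ with $\kappa(a,b)\in\mathsf{H}[\hbar]/\hbar^3$. Therefore
\[
\kappa(a,b)\,\hat c-\kappa(b,c)\,\hat a\,=\,\tfrac{\hbar^2}{4}\,e^2\,\widehat{[b,[a,c]]}\quad.
\]
Let $x_1,x_2,x_3$ be the standard basis of the first summand of $\g$, and take $a=b=x_1$. Choosing $c\neq0$ in the second summand gives $\kappa(x_1,x_1)=0$. Now choose $c=x_2$, so that $[b,[a,c]]=-x_2$. Comparing the coefficients of $\hat x_2$ gives $e^2=0$, which contradicts Lemma \ref{lem:Euler}.

A quantization functor would produce an equivariant quantization of $\AAA_\g$. On manifolds, one applies it to $\bbL j_!\AAA_\g$ and restricts to disks. The odd case is covered by Corollaries \ref{cor:main} and \ref{cor:manifolds}.
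\end{proof}

\subsection{Lorentzian manifolds}
Let $\ovr{\Loc}$ be the orthogonal category of globally hyperbolic spacetimes of a fixed dimension $\geq2$. Let $V(M)$ be the symplectic vector space of linear observables of the Klein--Gordon field \cite{BGP}. Its quadratic observables form a Lie algebra $\Sym^2V(M)$ under the Poisson bracket. Hence $\AAA(M):=\bbK\oplus\Sym^2V(M)$ is a classical theory which satisfies the time-slice axiom. It consists of the even polynomial observables modulo those of degree $\geq 4$.

\begin{propo}\label{prop:Loc}
This theory has no quantization.
\end{propo}
\begin{proof}
Fix a non-empty $M$ and put $V=V(M)$ and $\g=\Sym^2V$. Let $\AAA_\hbar$ be a flat quantization. Since $\AAA(M)$ is concentrated in degree zero, $\hh^0(\AAA_\hbar(M)/\hbar^4)$ is a flat deformation of $\bbK\oplus\g$ over $\bbK[\hbar]/\hbar^4$. Write its product of $a,b\in\g$ as $\sum_{i\geq1}\hbar^i\big(\mu_i(a,b)+\kappa_i(a,b)\,1\big)$, with $\mu_i(a,b)\in\g$.

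Associativity at order $\hbar$ gives $\kappa_1(a,b)\,c=\kappa_1(b,c)\,a$, so $\kappa_1=0$. The $\g$-component at order $\hbar^2$ and the $\bbK$-component at order $\hbar^3$ then say that $a\cdot b:=\mu_1(a,b)+\kappa_2(a,b)\,1$ makes $A=\bbK\oplus\g$ a unital associative algebra. Its commutator induces the given bracket on $A/\bbK=\g$.

Split $V=V_0\oplus V_1$ symplectically, with $\dim V_0=4$. The Lie algebra $\Sym^2V_1$ is perfect and its centralizer in $\g$ is $\Sym^2V_0\cong\mathfrak{sp}(4)$. Let $A_i\subseteq A$ be the preimage of $\Sym^2V_i$. Since $[A_0,A_1]\subseteq\bbK$, the Jacobi identity shows that $A_0$ is the centralizer of $[A_1,A_1]$. So $A_0$ is an associative algebra of dimension $11$ and $A_0/\bbK$ is a simple Lie algebra. The radical and the center of $A_0$ map to nilpotent Lie ideals, hence to zero. So $A_0$ is central simple, which is impossible because $11$ is not a square.
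\end{proof}

\begin{rem}
These obstructions rule out quantization \emph{functors}. They do not prevent particular theories from being quantized, such as linear Chern--Simons theory on surfaces \cite[Example 6.6]{BS}. We have not decided whether a quantization functor exists on $\ovr{\Disk(M)}$ when $M$ is closed with nonzero Euler characteristic. We also make no claims about $\ast$-involutions or states.
\end{rem}

\appendix
\section{\label{app}Technical details for Section \ref{subsec:formality}}
\begin{lem}\label{lem:squares}
The maps in \eqref{eqn:squares} and the map $\Sq^{\mathrm{c}}(G)\to\mathrm{Sing}\,\Conf_G(\bbC)$ are weak equivalences.
\end{lem}
\begin{proof}
We use two standard facts. A map between finite unions of simplicial subsets is a weak equivalence if it is one on all intersections. For an open cover, the union of the singular complexes is weakly equivalent to the singular complex of the union.

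Let $I$ be a set of triples $(u,v,\varepsilon)$ with $uv\in G$, in which every edge occurs. In each of the three versions of $\Sq(G)$, let $\Sq_I$ be the subset on which the inequality in (S2) holds for all triples in $I$. Let $U_I\subseteq\Conf_G(\bbC)$ be the open convex set defined by $\Re(\varepsilon(b_u-b_v))>0$ for these triples. These families are covers and are closed under intersections.

The conditions defining $\Sq_I$ are convex, so linear interpolation to a vertex contracts $\Sq_I$ if it is non-empty. It is non-empty if and only if $U_I$ is: rescale a point of $U_I$ towards the origin and take $a_v=t^2$, or a small constant for $\Sq^{\mathrm{c}}$. This proves all claims except the one for $\Sq^{\mathrm{c}}(G)\to Z(G)$.

For a total order $\tau$ on $V$, let $Z_\tau\subseteq Z(G)$ consist of the simplices whose orientation is induced by $\tau$. Let $\Sq_\tau\subseteq\Sq^{\mathrm{c}}(G)$ consist of those for which every edge $u<_\tau v$ is separated horizontally, or vertically with $u$ below $v$. Both families are covers, and $\Sq_\tau$ maps to $Z_\tau$. Let $T$ be a non-empty set of orders, and let $S\subseteq G$ be the set of edges on which they do not all agree. Then $\bigcap_{\tau\in T}Z_\tau\cong X_S\simeq\AO(S)$ by \eqref{eqn:XS}.

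The intersection $\bigcap_{\tau\in T}\Sq_\tau$ is a union of sets $\Sq_I$. So it is weakly equivalent to the union of the corresponding $U_I$. This is the set of $b$ with $\Re b_u\neq\Re b_v$ for $uv\in S$, and with $\Re b_u\neq\Re b_v$ or $\Im b_u<\Im b_v$ for all other edges $u<_\tau v$. Move the imaginary parts linearly to fixed values that increase along one $\tau\in T$. This deformation retracts the set onto $\Conf_S(\bbR)\simeq\AO(S)$. Both identifications with $\AO(S)$ record the left-right order, so our map is a weak equivalence on every intersection.
\end{proof}

\begin{lem}\label{lem:area}
Let $K\subset\bbR^k$ be compact, and let $g_1,\dots,g_k$ be real rational functions of degree at most $D$ without poles on $K$. Let $\psi_i=\phi_i\circ g_i$, where $\phi_i$ is a smooth function with nowhere vanishing derivative on an interval containing $g_i(K)$. Then
\[
\int_K|\dd\psi_1\wedge\cdots\wedge\dd\psi_k|\,\leq\,(2D)^k\,\prod_{i=1}^k\sup_K|\psi_i|\quad.
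\]
\end{lem}
\begin{proof}
By the area formula, the left-hand side is the integral over $y\in\bbR^k$ of the number of nondegenerate solutions of $\psi(x)=y$ in $K$. These are isolated solutions of $k$ polynomial equations of degree at most $D$. By B\'ezout's theorem there are at most $D^k$ of them. There are none unless $|y_i|\leq\sup_K|\psi_i|$ for all $i$.
\end{proof}

\begin{thebibliography}{CPTVV17}
\small
\bibitem[BG24]{BG} P.-H.~Balduf and D.~Gaiotto, ``Combinatorial proof of a non-renormalization theorem,'' arXiv:2408.03192.
\bibitem[BGP07]{BGP} C.~B\"ar, N.~Ginoux and F.~Pf\"affle, {\it Wave equations on Lorentzian manifolds and quantization}, Eur.\ Math.\ Soc.\ (2007).
\bibitem[BSW21]{BSW} M.~Benini, A.~Schenkel and L.~Woike, ``Operads for algebraic quantum field theory,'' Commun.\ Contemp.\ Math.\ {\bf 23} (2021) [arXiv:1709.08657].
\bibitem[Ber07]{Bergner} J.~E.~Bergner, ``A model category structure on the category of simplicial categories,'' Trans.\ Amer.\ Math.\ Soc.\ {\bf 359} (2007).
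\bibitem[Bri73]{Brieskorn} E.~Brieskorn, ``Sur les groupes de tresses,'' S\'eminaire Bourbaki 401, Lecture Notes in Math.\ {\bf 317}, Springer (1973).
\bibitem[BS19]{BS} S.~Bruinsma and A.~Schenkel, ``Algebraic field theory operads and linear quantization,'' Lett.\ Math.\ Phys.\ {\bf 109} (2019) [arXiv:1809.05319].
\bibitem[CPTVV17]{CPTVV} D.~Calaque, T.~Pantev, B.~To\"en, M.~Vaqui\'e and G.~Vezzosi, ``Shifted Poisson structures and deformation quantization,'' J.\ Topol.\ {\bf 10} (2017) [arXiv:1506.03699].
\bibitem[CF69]{CF} P.~Cartier and D.~Foata, {\it Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math.\ {\bf 85}, Springer (1969).
\bibitem[Coh76]{Cohen} F.~R.~Cohen, ``The homology of $\mathcal{C}_{n+1}$-spaces, $n\geq0$,'' in: Lecture Notes in Math.\ {\bf 533}, Springer (1976).
\bibitem[DPP24]{DPP} C.~Dupont, E.~Panzer and B.~Pym, ``Logarithmic morphisms, tangential basepoints, and little disks,'' arXiv:2408.13108.
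\bibitem[EG22]{EG} C.~Elliott and O.~Gwilliam, ``Framed $\mathbb{E}_n$-algebras from quantum field theory,'' arXiv:2204.03702.
\bibitem[Emp24]{Emprin} C.~Emprin, ``Kaledin classes and formality criteria,'' arXiv:2404.17529.
\bibitem[Hin15]{Hinich} V.~Hinich, ``Rectification of algebras and modules,'' Doc.\ Math.\ {\bf 20} (2015) [arXiv:1311.4130].
\bibitem[KL25]{KL} A.~Khoroshkin and D.~Lyskov, ``Graphical configuration spaces, contractads and formality,'' arXiv:2509.21255.
\bibitem[KW17]{KW} A.~Khoroshkin and T.~Willwacher, ``Real models for the framed little $n$-disks operads,'' arXiv:1705.08108.
\bibitem[Kon99]{Kon99} M.~Kontsevich, ``Operads and motives in deformation quantization,'' Lett.\ Math.\ Phys.\ {\bf 48} (1999).
\bibitem[Kon03]{Kon03} M.~Kontsevich, ``Deformation quantization of Poisson manifolds,'' Lett.\ Math.\ Phys.\ {\bf 66} (2003).
\bibitem[KM05]{KM} D.~Kotschick and S.~Morita, ``Signatures of foliated surface bundles and the symplectomorphism groups of surfaces,'' Topology {\bf 44} (2005) [arXiv:math/0305182].
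\bibitem[Lur17]{HA} J.~Lurie, {\it Higher Algebra}, version of September 2017.
\bibitem[Mat97]{Mathieu} O.~Mathieu, ``Homologies associated with Poisson structures,'' in: {\it Deformation theory and symplectic geometry}, Kluwer (1997).
\bibitem[MS18]{MS} V.~Melani and P.~Safronov, ``Derived coisotropic structures II: stacks and quantization,'' Selecta Math.\ {\bf 24} (2018) [arXiv:1704.03201].
\bibitem[Pal60]{Palais} R.~S.~Palais, ``Extending diffeomorphisms,'' Proc.\ Amer.\ Math.\ Soc.\ {\bf 11} (1960).
\bibitem[PS18]{PS} D.~Pavlov and J.~Scholbach, ``Admissibility and rectification of colored symmetric operads,'' J.\ Topol.\ {\bf 11} (2018).
\bibitem[Pet14]{Petersen} D.~Petersen, ``Minimal models, GT-action and formality of the little disk operad,'' Selecta Math.\ {\bf 20} (2014).
\bibitem[Saf18]{Safronov} P.~Safronov, ``Braces and Poisson additivity,'' Compos.\ Math.\ {\bf 154} (2018) [arXiv:1611.09668].
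\bibitem[Tam03]{Tamarkin} D.~Tamarkin, ``Formality of chain operad of little discs,'' Lett.\ Math.\ Phys.\ {\bf 66} (2003).
\bibitem[Vai21]{Vaintrob} D.~Vaintrob, ``Formality of little disks and algebraic geometry,'' arXiv:2103.15054.
\bibitem[WW24]{WW} M.~Wang and B.~R.~Williams, ``On the renormalization and quantization of topological-holomorphic field theories,'' arXiv:2407.08667.
\end{thebibliography}
\end{document}
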